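\documentclass[11pt]{article}
\usepackage[letterpaper,left=1.25in,right=1.25in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[section]
\newtheorem*{keyrestatement}{Theorem~\ref{thm:key}}
\newtheorem*{mainrestatement}{Theorem~\ref{thm:main}}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ccl}{ccl}

\title{On vertex expansion in $K_h$-minor-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2025, Krivelevich and Nenadov~\cite{kn-small} asked whether an $n$-vertex
graph in which every set of at most $\alpha n/t$ vertices expands by a
factor of $t$ must have a complete minor of order
$\Omega_\alpha(\sqrt{nt/\log t})$. We show that it must, and that expansion
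of the sets of a single size is enough. More precisely, if a graph has at
least $k$ vertices and every set of exactly $k$ vertices has at least $tk$
neighbors outside it, then the graph has a complete minor of order
$\Omega(t\sqrt{k/\log(t+2)})$. For all $k,t\geq1$ this is optimal up to an
absolute constant. We build a dense minor by repeated merging, and make it
complete with Lin's optimal-transport theorem on connected hitting
sets~\cite{lin}.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We consider finite simple graphs, and logarithms are natural. We write
$\ccl(G)$ for the largest $h$ such that $K_h$ is a minor of $G$, and
$N_G(X)$ for the set of vertices outside $X$ that have a neighbor in $X$.
For $0<\alpha<1$ and $1\leq t\leq\alpha n$, an $n$-vertex graph $G$ is an
\emph{$(\alpha,t)$-expander} if $|N_G(X)|\geq t|X|$ whenever
$|X|\leq\alpha n/t$.

Two classical results force a large complete minor. In the early 1980s,
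Kostochka~\cite{kostochka} and Thomason~\cite{thomason} showed that average
degree $t$ gives $\ccl(G)=\Omega(t/\sqrt{\log t})$. In 1990, Alon, Seymour
and Thomas~\cite{ast} showed that the absence of small balanced separators
also forces a large complete minor. After work including~\cite{prs,kr}, the
separator bound $O(h\sqrt n)$ that they conjectured for $K_h$-minor-free
graphs was proved in 2026 by Lin~\cite{lin} and, independently, by Conroy,
Le and Spalding-Jamieson~\cite{cls}. The first result does not improve as
$n$ grows, and the second says nothing about complete minors of order
greater than $\sqrt n$.

In 2009, Krivelevich and Sudakov~\cite{ks} obtained bounds that grow with
both $n$ and $t$. For $t\geq10$, they proved that an $n$-vertex
$(\alpha,t)$-expander has a minor of average degree
$\Omega_\alpha(\sqrt{nt\log t/\log n})$ and a complete minor of order
\[
  \Omega_\alpha\left(\frac{\sqrt{nt\log t}}{\log n}
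  +\sqrt{\frac{n\log t}{\log n}}\right).
\]
Krivelevich and Nenadov~\cite{kn-small} improved the latter bound to
$\Omega_\alpha(\sqrt{nt/\log n})$ for $t_0(\alpha)\leq t\leq\sqrt n$. They
asked whether $\log n$ can be replaced by $\log t$.

\begin{question}[Krivelevich--Nenadov~\cite{kn-small}]\label{q:kn}
For fixed $\alpha$ and large $t$, does every $n$-vertex
$(\alpha,t)$-expander have a complete minor of order
$\Omega_\alpha(\sqrt{nt/\log t})$?
\end{question}

The corresponding statement for edge expansion is known. For graphs of
maximum degree at most $d$, Krivelevich and Nenadov~\cite{kn-cuts} proved
$\ccl(G)=\Omega(\sqrt{nd/\log d})$ under a strong edge-expansion condition.
Li, Xu and Zhou~\cite{lxz} recently showed that a Cheeger constant of order
$d$ suffices. See also Wang and Yang~\cite{wy} for related work on dense
minors. In Question~\ref{q:kn} there is no upper bound on the degrees, so
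the results on edge expansion do not apply.

We answer Question~\ref{q:kn} with a theorem in which neither $n$ nor
$\alpha$ appears.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let
$k\geq1$ be an integer, let $t>0$ be real, and let $G$ be a graph on at
least $k$ vertices such that $|N_G(X)|\geq tk$ for every set $X$ of exactly
$k$ vertices. Then $G$ has a minor of average degree at least $ct\sqrt k$,
and
\[
  \ccl(G)\geq c\,t\sqrt{\frac{k}{\log(t+2)}}.
\]
\end{theorem}

With $k=\lfloor\alpha n/t\rfloor$, we find that every $(\alpha,t)$-expander
has a complete minor of order $\Omega(\sqrt{\alpha nt/\log(t+2)})$ and a
minor of average degree $\Omega(\sqrt{\alpha nt})$, with absolute implied
constants.

For $t\geq1$, both bounds in Theorem~\ref{thm:main} are optimal up to the
value of $c$. Indeed, for $d_0\leq d<n/2$, a random $d$-regular graph on
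$n$ vertices is with high probability a $(\Theta(1),\Theta(d))$-expander
with $\ccl=O(\sqrt{nd/\log d})$; see~\cite[Section~1]{kn-small} and the
references there. By counting edges, all its minors have average degree at
most $\sqrt{nd}$. Now take $d=\Theta(t)$ and $n=\Theta(kt)$.

Solving for $t$ turns Theorem~\ref{thm:main} into an isoperimetric
inequality: for every $k\geq1$, every $K_h$-minor-free graph $G$ on $n\geq k$
vertices has a set $X$ with
\begin{equation}\label{eq:profile}
  |X|=k\qquad\text{and}\qquad
  |N_G(X)|=O\Bigl(h\sqrt{k\log(2+h^2/k)}\Bigr).
\end{equation}
For $k=1$ this is the Kostochka--Thomason theorem, and for
$k=\lfloor n/2\rfloor$ it is the $O(h\sqrt n)$ separator theorem. The range
$k=\Omega(h^2)$ follows from the separator theorem by a standard recursion.
Our contribution is the range $1\ll k\ll h^2$ between the two.

For $0<\eps\leq1$, call an $n$-vertex graph $G$ an \emph{$\eps$-expander}
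if $|N_G(W)|>\eps|W|$ for every nonempty set $W$ with $|W|\leq n/2$. Most
of the work goes into the next theorem.

\begin{theorem}\label{thm:key}
For every $0<\delta<1$ there is $c_\delta>0$ with the following property.
Let $0<\eps\leq1$, let $d\geq1$ be an integer, and let $G$ be an
$\eps$-expander on $n$ vertices. Suppose that $G$ has a subgraph $F$ with
maximum degree at most $d$ and at least $\delta nd$ edges. Then $G$ has a
minor of average degree at least $c_\delta\eps^2\sqrt{nd}$, and
\[
  \ccl(G)\geq c_\delta\,\eps^2\sqrt{\frac{nd}{\log(2d)}}.
\]
\end{theorem}

The degrees of $G$ are unrestricted, and $F$ need not expand. For example,
$F$ may be a disjoint union of cliques. The case $F=G$ contains the theorem
of Li, Xu and Zhou.

Our main tool is the theorem at the center of Lin's proof of the separator
bound. Lin obtains it by gluing optimal transport plans between averages of
the uniform measures on the target sets. We call a vertex set
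\emph{connected} if it induces a connected subgraph.

\begin{theorem}[{Lin~\cite[Theorem~1.3]{lin}}]\label{thm:hitting}
Let $\Gamma$ be an $\eps$-expander on $n$ vertices, and let $q\geq3$ be an
integer. Let $A_1,\ldots,A_q\subseteq V(\Gamma)$, not necessarily distinct,
each have at least $n/q$ vertices. Then some connected set of at most
$11q/\eps$ vertices meets every $A_i$.
\end{theorem}

Theorem~\ref{thm:hitting} spends $O(1/\eps)$ vertices on each adjacency
between branch sets, whatever the diameter of the graph. On its own, it
therefore creates only $O(n)$ adjacencies, while Theorem~\ref{thm:key}
requires about $nd/\log d$. We obtain all but about a $1/d$ fraction of
them from the edges of $F$, and use Theorem~\ref{thm:hitting} for the rest.
Since the first step may fail for a $1/d$ fraction of the pairs, it needs
no union bound over all pairs. This is why $\log d$ appears in place of
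$\log n$.

Section~\ref{sec:preliminaries} collects lemmas on separators, expanders
and sampling. Section~\ref{sec:key} proves Theorem~\ref{thm:key}, and
Section~\ref{sec:main} finds a subgraph to which it applies.

\section{Preliminaries}\label{sec:preliminaries}

The numbers of vertices and edges of $G$ are $v(G)$ and $e(G)$. A
\emph{separation} of $G$ is a partition $(V_1,S,V_2)$ of $V(G)$ with no
edge between $V_1$ and $V_2$. An $\eps$-expander on $n$ vertices is
connected. Moreover, by induction on $R$, the number of its vertices within
distance $R$ of a set $A$ is at least
\begin{equation}\label{eq:ball}
  \min\{(1+\eps)^R|A|,\ n/2\}.
\end{equation}

Besides Theorem~\ref{thm:hitting}, the only result that we use without
proof is the separator theorem.

\begin{theorem}[{Lin~\cite[Theorem~1.2]{lin}; see also~\cite{cls}}]
\label{thm:separator}
For $h\geq3$, every $K_h$-minor-free graph $G$ on $n$ vertices has a set
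$S$ of at most $14h\sqrt n$ vertices such that no component of $G-S$ has
more than $2n/3$ vertices.
\end{theorem}

The next lemma lists three standard consequences.

\begin{lemma}\label{lem:standard}
Let $h\geq3$, and let $G$ be a $K_h$-minor-free graph on $n$ vertices.
\begin{enumerate}
\item[\textup{(i)}] If $14h\sqrt n\leq n/6$, then $G$ has a separation
$(V_1,S,V_2)$ with $|S|\leq14h\sqrt n$, $n/6\leq|V_1|\leq n/2$ and
$|V_2|\geq n/3$.
\item[\textup{(ii)}] For every integer $0\leq k\leq n$, some set $X$ of $k$
vertices has $|N_G(X)|\leq80h\sqrt n$.
\item[\textup{(iii)}] For every integer $k$ with $(30000h)^2\leq k\leq n$,
some set $X$ of $k$ vertices has $|N_G(X)|\leq1100h\sqrt k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $S$ from Theorem~\ref{thm:separator}. If a component of $G-S$ has
more than $n/2$ vertices, let $V_1$ be the union of the other components.
If one has between $n/6$ and $n/2$ vertices, let $V_1$ be that component.
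Otherwise add components to $V_1$ until it first has at least $n/6$
vertices.

(ii) We use induction on $n$, with the same set $S$. If $k\geq n-|S|$, take
$X\supseteq V(G)\setminus S$. Otherwise let $X$ consist of some whole
components of $G-S$ and a subset of one further component, given by the
induction hypothesis. Then
$|N_G(X)|\leq14h\sqrt n+80h\sqrt{2n/3}\leq80h\sqrt n$.

(iii) Choose a smallest set $Y$ such that $y:=|Y|\geq k$ and
$|N_G(Y)|\leq300h\sqrt y$. It exists because $V(G)$ has both properties.
Note that $300h\sqrt y\leq y/100$. Suppose that $y\geq7k$. By (i), the
graph $G[Y\cup N_G(Y)]$ has a separation $(V_1,S,V_2)$ with
$|S|\leq15h\sqrt y$ and $|V_1|,|V_2|\geq y/6$. Put $Y_i:=Y\cap V_i$. Then
$|Y_i|\geq y/7\geq k$ and $|Y_1|+|Y_2|\geq0.99y$, so
$\sqrt{|Y_1|}+\sqrt{|Y_2|}\geq1.1\sqrt y$. As
$N_G(Y_i)\subseteq S\cup(V_i\cap N_G(Y))$, we get
\[
  |N_G(Y_1)|+|N_G(Y_2)|\leq330h\sqrt y
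  \leq300h\bigl(\sqrt{|Y_1|}+\sqrt{|Y_2|}\bigr).
\]
Thus $Y_1$ or $Y_2$ contradicts the choice of $Y$. Hence $y<7k$, and (ii)
applied to $G[Y]$ gives a set $X$ of $k$ vertices with
$|N_G(X)|\leq380h\sqrt y\leq1100h\sqrt k$.
\end{proof}

Let $G$ be an $\eps$-expander with $n\geq2$ vertices, and put
$h:=\ccl(G)+1\geq3$. Part (i) implies $14h\sqrt n>\eps n/6$, and therefore
\begin{equation}\label{eq:sqrt}
  \ccl(G)\geq\eps\sqrt n/168.
\end{equation}

We will repeatedly delete vertices from an expander and then restore its
expansion. Given an $n$-vertex $\eps$-expander $G$ and $Z\subseteq V(G)$,
call a set $W\subseteq V(G)\setminus Z$ \emph{$Z$-removable} if
$|W|\leq n/4$ and $|N_G(W)\setminus Z|\leq\eps|W|/4$. The empty set is
always $Z$-removable.

\begin{lemma}\label{lem:core}
Let $G$ be an $\eps$-expander on $n$ vertices, let $|Z|\leq\eps n/20$, and
let $W$ be a maximal $Z$-removable set. Put $U:=V(G)\setminus(Z\cup W)$.
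Then $n-|U|\leq3|Z|/\eps$, and $G[U]$ is an $(\eps/4)$-expander.
\end{lemma}

\begin{proof}
We have $\eps|W|\leq|N_G(W)|\leq|Z|+\eps|W|/4$. So
$|W|\leq4|Z|/(3\eps)\leq n/15$, which gives the first assertion.

Suppose that a nonempty set $X\subseteq U$ has $|X|\leq|U|/2$ and
$|N_G(X)\cap U|\leq\eps|X|/4$. Then $W':=W\cup X$ satisfies
$|N_G(W')\setminus Z|\leq\eps|W'|/4$, so $|W'|>n/4$ by maximality. Also
$|W'|\leq(n+|W|)/2\leq8n/15$. Hence
\[
  |N_G(W')|\leq\eps n/20+2\eps n/15=11\eps n/60.
\]
The set $Y:=V(G)\setminus(W'\cup N_G(W'))$ has at least $17n/60$ vertices,
and $N_G(Y)\subseteq N_G(W')$. The smaller of $W'$ and $Y$ thus has between
$n/4$ and $n/2$ vertices and fewer than $\eps n/4$ neighbors, which is
impossible.
\end{proof}

The last lemma selects a small set $P$ of vertices, which we call
\emph{terminals}. The terminals span many edges, and their neighbors are
spread over the whole graph.

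\begin{lemma}\label{lem:terminals}
Let $0<\delta<1$ and $\rho:=(\delta/144)^2$. Let $G$ be an $n$-vertex graph
with a subgraph $F$ of maximum degree at most $d$ and with
$e(F)\geq\delta nd$. Let $D$ be real with $36\leq D\leq d$. Then there are
a subgraph $H$ of $G$ with vertex set $P$, an integer $a\geq\rho d$, and
sets $A(x)\subseteq N_G(\{x\})$ of size $a$ for $x\in P$, such that
\begin{enumerate}
\item[\textup{(i)}] every vertex of $G$ lies in $A(x)$ for at most $D$
terminals $x$;
\item[\textup{(ii)}] $H$ has maximum degree at most $D$, and
$e(H)\geq\rho D|P|$;
\item[\textup{(iii)}] $\rho nD/d\leq|P|\leq nD/(\rho d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Repeatedly delete from $F$ vertices of degree less than $\delta d/2$. The
remaining graph $F'$ has minimum degree at least $\delta d/2$ and at least
$\delta nd/2$ edges. In this proof, neighbors are taken in $F'$.

Let $P_0$ contain each vertex of $F'$ independently with probability
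$\beta:=D/(36d)$. Call a vertex \emph{heavy} if it has more than $D$
neighbors in $P_0$. Let $P$ consist of the vertices $x\in P_0$ such that
$x$ is not heavy and at most half of its neighbors are heavy. Put
$H:=F'[P]$.

Fix an edge $xy$ of $F'$, and condition on $x,y\in P_0$. The expected
number of neighbors in $P_0$ of any given vertex is at most
$\beta d+2\leq D/12$. By Markov's inequality, that vertex is heavy with
probability at most $1/12$. By Markov's inequality again, each of $x$ and
$y$ lies outside $P$ with probability at most $1/12+1/6=1/4$. Hence $xy$ is
an edge of $H$ with unconditional probability at least $\beta^2/2$, and we
can fix an outcome with
\[
  e(H)\geq\frac{\beta^2\delta nd}{4}=\frac{\delta nD^2}{5184\,d}.
\]
Put $a:=\lceil\delta d/4\rceil$, and let $A(x)$ consist of $a$ neighbors of
$x$ that are not heavy. Then (i) holds and $H$ has maximum degree at most
$D$. By (i), $|P|\leq nD/a\leq4nD/(\delta d)$. This gives
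$e(H)\geq\rho D|P|$ and the upper bound in (iii). The lower bound follows
from $|P|\geq2e(H)/D$.
\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}

Recall the statement to be proved.

\begin{keyrestatement}
For every $0<\delta<1$ there is $c_\delta>0$ with the following property.
Let $0<\eps\leq1$, let $d\geq1$ be an integer, and let $G$ be an
$\eps$-expander on $n$ vertices. Suppose that $G$ has a subgraph $F$ with
maximum degree at most $d$ and at least $\delta nd$ edges. Then $G$ has a
minor of average degree at least $c_\delta\eps^2\sqrt{nd}$, and
$\ccl(G)\geq c_\delta\eps^2\sqrt{nd/\log(2d)}$.
\end{keyrestatement}

\noindent\textit{Proof overview.}
We start from single terminals and merge connected sets in pairs, so that
after $j$ stages each set contains $2^j$ terminals. A merger wastes edges
of $H$ when the two sets have common neighbors. We show that a partner with
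few common neighbors can be found at distance $O((j+1)/\eps)$. This
distance does not depend on $d$, because the search starts from $\Omega(d)$
vertices. The number of mergers halves at each stage, so the connecting
paths use $O(1/\eps)$ vertices per terminal in total.

When $2^j$ reaches about $\sqrt{n/d}$, the sets form a minor $M$ of order
$\Theta(\eps^2\sqrt{nd})$ and constant edge density. We then choose random
groups of $O(\sqrt{\log(2d)})$ vertices of $M$, so that two groups are
nonadjacent with probability at most $1/d$. For each group, one application
of Theorem~\ref{thm:hitting} makes it connected and supplies its missing
adjacencies.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $\rho$ from Lemma~\ref{lem:terminals}, and put
\[
  \gamma:=\rho/14,\qquad\kappa:=\gamma^2/40,\qquad\mu:=\rho\kappa/4.
\]
Let $0<\sigma<1$ be sufficiently small in terms of $\delta$, and put
$D:=\sigma\eps^2d$. Throughout this proof, the constants implied by $O$,
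$\Omega$ and $\Theta$ depend only on $\delta$. In particular, they do not
depend on the choice of $\sigma$.

If $D<36$, then $\eps^2\sqrt{nd}<6\eps\sqrt{n/\sigma}$. Since $G$ has an
edge, both conclusions follow from~\eqref{eq:sqrt}. So assume that
$D\geq36$. Take $P$, $H$, $a$ and the sets $A(x)$ from
Lemma~\ref{lem:terminals}, and put $p:=|P|$.

Let $J$ be the least nonnegative integer with $4^J\geq\kappa p/D$, and put
$s:=2^J$. Since $\rho Dp\leq e(H)\leq p^2/2$, we have $p\geq2\rho D$. Thus
$\kappa p/D\leq s^2\leq\max\{1,4\kappa p/D\}\leq p/(\rho D)$. With
Lemma~\ref{lem:terminals}(iii), this gives
\begin{equation}\label{eq:scales}
  s^2=\Theta(n/d),\qquad p=\Theta(Ds^2)=\Theta(\sigma\eps^2n).
\end{equation}

We maintain a set $Z$ of used vertices, initially $P$, a maximal
$Z$-removable set $W$, and the set $U:=V(G)\setminus(Z\cup W)$. To
\emph{use} a set $T\subseteq U$ means to add $T$ to $Z$ and then extend
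$W$, which is still $Z$-removable, to a maximal $Z$-removable set. Thus $U$
only shrinks. The number and sizes of the sets that we use are bounded in
advance. By~\eqref{eq:cost-one} and~\eqref{eq:cost-two} below, these bounds
sum to $O(p/\eps)$, so $|Z|=O(\sigma\eps n)$ after every step. As $\sigma$
is small, Lemma~\ref{lem:core} shows that before each step and at the end,
\begin{equation}\label{eq:core}
  G[U]\text{ is an }(\eps/4)\text{-expander},\qquad
  n-|U|=O(\sigma n),\qquad|U|\geq n/2.
\end{equation}

For $B\subseteq V(G)$, put $A(B):=\bigcup_{x\in B\cap P}A(x)$. A
\emph{cluster} is a connected set $B\subseteq Z$ that contains a terminal
and satisfies $|A(B)|\geq a|B\cap P|/2$. A cluster is \emph{exposed} if
\[
  |A(B)\cap U|\geq a|B\cap P|/4,
\]
and \emph{buried} otherwise. Since $U$ only shrinks, a buried cluster stays
buried.

\begin{claim}\label{clm:buried}
At any time, pairwise disjoint buried clusters contain $O(\sigma p)$
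terminals in total.
\end{claim}

\begin{proof}
A buried cluster $B$ satisfies $|A(B)\setminus U|\geq a|B\cap P|/4$. By
Lemma~\ref{lem:terminals}(i), every vertex lies in $A(B)$ for at most $D$
of the clusters. So the total is at most
$4D(n-|U|)/a=O(\sigma nD/d)=O(\sigma p)$.
\end{proof}

For a family $\mathcal B$ of disjoint clusters, let $H_{\mathcal B}$ be the
simple graph on $\mathcal B$ in which two clusters are adjacent if an edge
of $H$ joins them. This graph is a minor of $G$, and the degree of $B$ in
it is at most $D|B\cap P|$. For $0\leq j<J$, put
\[
  \theta_j:=\gamma\bigl(2^{-j}+2^{j+1-J}\bigr),
  \qquad\text{so that}\qquad\sum_{j=0}^{J-1}\theta_j\leq4\gamma<1.
\]

\begin{claim}\label{clm:merge}
Let $0\leq j<J$, and let $\mathcal B$ be a family of disjoint clusters with
at most $2^{j+1}$ terminals each. Let $\mathcal E$ consist of its exposed
members with exactly $2^j$ terminals, and suppose that
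$|\mathcal E|\geq\theta_jp/2^j$. Then there are distinct
$B,B'\in\mathcal E$ such that
\begin{enumerate}
\item[\textup{(a)}] in $H_{\mathcal B}$, the clusters $B$ and $B'$ are
nonadjacent and have at most $\theta_jD2^j$ common neighbors;
\item[\textup{(b)}] $|A(B)\cap A(B')|\leq\theta_ja2^j$;
\item[\textup{(c)}] some connected set $T\subseteq U$ with
$|T|=O((j+1)/\eps)$ meets both $A(B)$ and $A(B')$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $B\in\mathcal E$. It has at most $D2^j$ neighbors in $H_{\mathcal B}$,
each of degree at most $D2^{j+1}$. So at most $D2^{j+1}/\theta_j$ other
clusters share more than $\theta_jD2^j$ neighbors with $B$. By
Lemma~\ref{lem:terminals}(i), we also have
$\sum_{B'\in\mathcal B}|A(B)\cap A(B')|\leq Da2^j$, so at most $D/\theta_j$
clusters violate (b). In all, at most $4D2^j/\theta_j$ clusters $B'\neq B$
violate (a) or (b). It follows that every subfamily of $\mathcal E$ with at
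least $5D2^j/\theta_j$ members contains a pair satisfying (a) and (b).

Put
\[
  n_j:=\frac{5D4^j}{\theta_j^2\,p}\,n.
\]
From $\theta_j\geq\gamma2^{j+1-J}$ and $4^{J-1}<\kappa p/D$, we get
$n_j\leq5\kappa n/\gamma^2=n/8\leq|U|/2$. From
$\theta_j\geq\gamma2^{-j}$ and $nD/p\leq d/\rho\leq a/\rho^2$, we get
$n_j=O(16^ja)$. Every $B\in\mathcal E$ has $|A(B)\cap U|\geq a/4$. By
\eqref{eq:ball} and~\eqref{eq:core}, there is therefore an integer
$R=O((j+1)/\eps)$ such that, for each $B\in\mathcal E$, at least $n_j$
vertices lie within distance $R$ of $A(B)\cap U$ in $G[U]$.

By averaging, some vertex $v\in U$ lies within this distance for at least
$|\mathcal E|n_j/n\geq5D2^j/\theta_j$ members of $\mathcal E$. Choose
$B,B'$ among them satisfying (a) and (b). Let $T$ be the union of shortest
paths in $G[U]$ from $v$ to $A(B)\cap U$ and to $A(B')\cap U$. Then
$|T|\leq2R+1$.
\end{proof}

Start with $\mathcal B:=\{\{x\}:x\in P\}$, and perform stages
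$j=0,\ldots,J-1$. At the start of stage $j$, every member of $\mathcal B$
has $2^j$ terminals. As long as Claim~\ref{clm:merge} applies, use the set
$T$ that it provides, and replace $B$ and $B'$ by the connected set
$B\cup T\cup B'$. When the claim no longer applies, discard from
$\mathcal B$ all members that still have $2^j$ terminals.

Each set $T$ lies in $U$, so it contains no terminal and is disjoint from
all earlier clusters. By (b) and induction, a set $B$ formed in stage $j$
satisfies
\[
  \frac{|A(B)|}{a|B\cap P|}\geq1-\frac{\theta_0+\cdots+\theta_j}{2}
  \geq\frac12,
\]
so it is a cluster. Stage $j$ has at most $p/2^{j+1}$ mergers. Hence the
number of vertices used in all the stages is at most
\begin{equation}\label{eq:cost-one}
  \sum_{j\geq0}\frac{p}{2^{j+1}}\,O\Bigl(\frac{j+1}{\eps}\Bigr)=O(p/\eps).
\end{equation}

\begin{claim}\label{clm:dense}
After the stages, $H_{\mathcal B}$ has a subgraph $M$ with
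$m=\Theta(Ds)$ vertices and minimum degree at least $2\mu m$.
\end{claim}

\begin{proof}
Initially $e(H_{\mathcal B})\geq\rho Dp$. By (a), a merger in stage $j$
loses at most $\theta_jD2^j$ edges. So all mergers together lose at most
$\sum_j\theta_jDp/2\leq2\gamma Dp$ edges.

The clusters that are exposed when discarded in stage $j$ contain fewer
than $\theta_jp$ terminals. All discarded clusters are pairwise disjoint,
and those that were buried remain buried. By Claim~\ref{clm:buried} and the
choice of $\sigma$, the latter contain at most $\gamma p$ terminals over
all stages. Thus at most $5\gamma p$ terminals are discarded, which loses
at most $5\gamma Dp$ edges.

The final graph has at most $p/s$ vertices and at least
$(\rho-7\gamma)Dp=\rho Dp/2$ edges. So it has a subgraph $M$ of minimum
degree at least $\rho Ds/2$. Its order $m$ satisfies
$\rho Ds/2\leq m\leq p/s\leq Ds/\kappa$, and in particular
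$\rho Ds/2\geq2\mu m$.
\end{proof}

By~\eqref{eq:scales},
\begin{equation}\label{eq:m}
  m=\Theta(\sigma\eps^2\sqrt{nd}),\qquad ms=\Theta(p).
\end{equation}
Thus $M$ proves the first conclusion. We turn to the complete minor.

Each vertex of $M$ is a cluster with $s$ terminals. By
Claim~\ref{clm:buried}, the number of buried vertices of $M$ is
$O(\sigma p/s)=O(\sigma m)$ at any time. By the choice of $\sigma$, it is
always at most $\mu m/8$.

Let $r$ be the least positive integer with $(6e^{-\mu r})^r\leq1/d$. Then
$r=O(\sqrt{\log(2d)})$. By~\eqref{eq:m}, it suffices to prove that
\begin{equation}\label{eq:goal}
  \ccl(G)\geq\frac{\mu m}{8r}.
\end{equation}
Put $g:=\lfloor\mu m/(2r)\rfloor$. If $g=0$, then~\eqref{eq:goal} is
trivial. So assume that $g\geq1$, and hence $g\geq\mu m/(4r)$.

For $Q\subseteq V(M)$, let $I(Q)$ be the set of vertices of $M$ with no
neighbor in $Q$. In rounds $i=1,\ldots,g$, we choose disjoint \emph{groups}
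$Q_i\subseteq V(M)$ with
\begin{equation}\label{eq:group}
  |Q_i|=r,\qquad|I(Q_i)|\leq3e^{-\mu r}m.
\end{equation}
We say that two groups \emph{miss} each other if no edge of $M$ joins them.

\begin{claim}\label{clm:group}
In round $i$, there is a set $Q_i$ of exposed vertices of $M$, disjoint
from the earlier groups, that satisfies~\eqref{eq:group} and misses at most
$3m/d$ earlier groups.
\end{claim}

\begin{proof}
Call a vertex of $M$ \emph{available} if it is exposed and lies in no
earlier group. At most $\mu m/8+gr<\mu m$ vertices are unavailable. So at
least $m/2\geq r$ vertices are available, and every vertex of $M$ has at
least $\mu m$ available neighbors.

Let $Q$ be the set of outcomes of $r$ independent uniform samples from the
available vertices. Then $\mathbb E|I(Q)|\leq(1-\mu)^rm\leq e^{-\mu r}m$.
For $i'<i$, the set $Q$ misses $Q_{i'}$ only if $Q\subseteq I(Q_{i'})$.
By~\eqref{eq:group}, this has probability at most
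$(6e^{-\mu r})^r\leq1/d$. So the expected number of missed groups is at
most $m/d$.

By Markov's inequality, with probability at least $1/3$ we have both
$|I(Q)|\leq3e^{-\mu r}m$ and at most $3m/d$ missed groups. Fix such a set,
and add available vertices until it has exactly $r$ members. Both bounds
are preserved.
\end{proof}

Having chosen $Q_i$, we form a list of target sets. It contains
$A(B)\cap U$ for every $B\in Q_i$. For every earlier group that misses
$Q_i$ and has an exposed member, it also contains $A(B)\cap U$ for one such
member $B$. There are at most $r+3m/d$ targets, each with at least $as/4$
vertices. Put
\[
  q:=\Bigl\lceil\max\Bigl\{3,\ r+\frac{3m}{d},\ \frac{4n}{as}\Bigr\}
  \Bigr\rceil.
\]
Since $m=O(Ds)$, $D\leq d$, $a\geq\rho d$ and $n=O(ds^2)$, we have
$q=O(r+s)$. Repeat targets until there are exactly $q$ of them. Each has at
least $|U|/q$ vertices. By~\eqref{eq:core} and Theorem~\ref{thm:hitting},
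some connected set $T_i\subseteq U$ with $|T_i|\leq44q/\eps$ meets all of
them. We end the round by using $T_i$. The number of vertices used in all
$g$ rounds is at most
\begin{equation}\label{eq:cost-two}
  \frac{44gq}{\eps}=O\Bigl(\frac{m(r+s)}{r\eps}\Bigr)
  =O(ms/\eps)=O(p/\eps).
\end{equation}

Put $C_i:=T_i\cup\bigcup_{B\in Q_i}B$. These sets are pairwise disjoint.
Each is connected, because $T_i$ is connected and contains a neighbor of
every $B\in Q_i$.

Call $i$ \emph{good} if some member of $Q_i$ is exposed after the last
round. At most $\mu m/8$ vertices of $M$ are buried, so there are at least
$g-\mu m/(8r)\geq\mu m/(8r)$ good indices. Let $i'<i$ be good. If an edge
of $M$ joins $Q_{i'}$ and $Q_i$, then an edge of $G$ joins $C_{i'}$ and
$C_i$. Otherwise, since $Q_{i'}$ had an exposed member in round $i$, the
set $T_i$ contains a neighbor of $C_{i'}$. Hence the sets $C_i$ with $i$
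good are the branch sets of a complete minor. This proves~\eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

A graph satisfying the hypothesis of Theorem~\ref{thm:main} may fail that
of Theorem~\ref{thm:key} in two ways. It may have a small separator, or its
expansion may depend on a small set of vertices of high degree. In either
case we pass to a smaller graph. The losses decay as a power of the order
of the graph, so their total is bounded.

\begin{mainrestatement}
There is an absolute constant $c>0$ with the following property. Let
$k\geq1$ be an integer, let $t>0$ be real, and let $G$ be a graph on at
least $k$ vertices such that $|N_G(X)|\geq tk$ for every set $X$ of exactly
$k$ vertices. Then $G$ has a minor of average degree at least $ct\sqrt k$,
and $\ccl(G)\geq ct\sqrt{k/\log(t+2)}$.
\end{mainrestatement}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
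Suppose first that $t<1600$. As $G$ has an edge, $h:=\ccl(G)+1$ is at least
$3$. If $k<(30000h)^2$, then $t\sqrt k=O(h)$. Otherwise
Lemma~\ref{lem:standard}(iii) gives $t\sqrt k\leq1100h$. In both cases the
minor $K_{h-1}$ satisfies both conclusions.

Now let $t\geq1600$. Put $b:=tk$, and for $y\geq b/2$ put
\[
  f(y):=\frac1{10}\Bigl(\frac by\Bigr)^{1/8}<0.11.
\]
Let $\Gamma$ be a subgraph of $G$ on $n\geq b/2$ vertices, and let
$L\subseteq V(\Gamma)$. Call the pair $(\Gamma,L)$ \emph{admissible} if
\begin{enumerate}
\item[(i)] $|L|\geq(3/4-f(n))n$;
\item[(ii)] $|N_\Gamma(X)|\geq(1-f(n))b$ for every $X\subseteq L$ with
$|X|=k$.
\end{enumerate}
The pair $(G,V(G))$ is admissible, since $v(G)\geq k+b$. Fix an admissible
pair $(\Gamma,L)$ with $n=v(\Gamma)$ as small as possible, and put
\[
  \eta:=\frac1{400},\qquad\eps:=\frac{\eta f(n)}{16},\qquad
  d:=\lceil\eps t\rceil.
\]

\begin{claim}\label{clm:minimal}
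There are no subgraph $\Gamma'$ of $\Gamma$ and set
$L'\subseteq V(\Gamma')$ such that $n':=v(\Gamma')$ satisfies
$\eta n\leq n'\leq(1-\eta)n$, $|L'|\geq(3/4-f(n)-2\eps)n'$, and
$|N_{\Gamma'}(X)|\geq(1-f(n)-2\eps)b$ for every $X\subseteq L'$ with
$|X|=k$.
\end{claim}

\begin{proof}
Suppose that they exist. Since $f(n)+2\eps<1/4$, we have
$|L'|\geq n'/2\geq\eta b/4\geq k$. So $L'$ has a subset of size $k$, and
its neighborhood shows that $n'\geq b/2$. Moreover,
\[
  f(n')\geq(1-\eta)^{-1/8}f(n)\geq(1+\eta/8)f(n)=f(n)+2\eps.
\]
Thus $(\Gamma',L')$ is admissible, contrary to the choice of $n$.
\end{proof}

\begin{claim}\label{clm:factor}
The graph $\Gamma$ has a subgraph $F$ with maximum degree at most $d$ and
at least $nd/200$ edges.
\end{claim}

\begin{proof}
Let $F$ be an edge-maximal spanning subgraph of $\Gamma$ with maximum
degree at most $d$, and let $Z$ be its set of vertices of degree $d$.
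Suppose that $e(F)<nd/200$. Then $|Z|<n/100$. By maximality, every edge of
$\Gamma-Z$ belongs to $F$. So $\Gamma-Z$ has maximum degree at most
$d-1<\eps t$.

We have $n\geq800$ and $|L\setminus Z|\geq0.63n$. Choose
$L'\subseteq L\setminus Z$ with $|L'|=\lceil n/2\rceil$, and put
$\Gamma':=\Gamma[L'\cup Z]$. Then $n/2\leq v(\Gamma')\leq0.52n$ and
$|L'|\geq3v(\Gamma')/4$. A set $X\subseteq L'$ of size $k$ has at most
$\eps tk=\eps b$ neighbors in $\Gamma-Z$. Hence
$|N_{\Gamma'}(X)|\geq(1-f(n)-\eps)b$, contradicting
Claim~\ref{clm:minimal}.
\end{proof}

\begin{claim}\label{clm:expander}
There is a set $W$ with $|W|<\eta n$ such that $\Gamma-W$ is an
$\eps$-expander.
\end{claim}

\begin{proof}
Let $W$ be a maximal set with $|W|<\eta n$ and $|N_\Gamma(W)|\leq\eps|W|$.
Suppose that a nonempty set $X\subseteq V(\Gamma)\setminus W$ has
$|X|\leq(n-|W|)/2$ and $|N_{\Gamma-W}(X)|\leq\eps|X|$. Put
\[
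  V_1:=W\cup X,\qquad S:=N_\Gamma(V_1),\qquad
  V_2:=V(\Gamma)\setminus(V_1\cup S).
\]
Then $|S|\leq\eps|V_1|\leq\eps n$, so $|V_1|\geq\eta n$ by maximality. Also
$|V_2|\geq(1-\eta)n/2-\eps n\geq\eta n$.

For $i=1,2$, put $\Gamma_i:=\Gamma[V_i\cup S]$ and $L_i:=L\cap V_i$. Then
$\eta n\leq v(\Gamma_i)\leq(1-\eta)n$, and every subset of $L_i$ has the
same neighborhood in $\Gamma_i$ as in $\Gamma$. Finally,
\[
  \max_{i}\frac{|L_i|}{v(\Gamma_i)}
  \geq\frac{|L_1|+|L_2|}{v(\Gamma_1)+v(\Gamma_2)}
  \geq\frac{|L|-|S|}{n+|S|}\geq\frac{|L|}{n}-2\eps.
\]
So one of the pairs $(\Gamma_i,L_i)$ contradicts Claim~\ref{clm:minimal}.
\end{proof}

Take $F$ and $W$ from the last two claims. The graph $F-W$ has at least
$nd/200-\eta nd=nd/400$ edges. Thus Theorem~\ref{thm:key} applies to
$\Gamma-W$ with $\delta=1/400$. Since $\eps=(b/n)^{1/8}/64000$ and
$n\geq b/2$, we have
\[
  \eps^2\sqrt{v(\Gamma-W)\,d}\ \geq\ \eps^{5/2}\sqrt{nt/2}
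  \ =\ \Omega\bigl((n/b)^{3/16}\sqrt{bt}\,\bigr)
  \ =\ \Omega(t\sqrt k),
\]
with absolute implied constants. Also $d\leq t$, so
$\log(2d)\leq2\log(t+2)$. The two minors given by Theorem~\ref{thm:key}
therefore satisfy the two conclusions.
\end{proof}

\section{Acknowledgments}

The two results used without proof, Theorems~\ref{thm:hitting}
and~\ref{thm:separator}, are taken from Lin~\cite{lin}. Several other steps
adapt known ideas. Lemma~\ref{lem:standard} is a separator recursion in the
manner of Lipton and Tarjan~\cite{lt}. Restoring expansion after deletions,
as in Lemma~\ref{lem:core}, is standard; see~\cite{prs,kn-cuts,kn-small}.
Contracting sets with few common neighbors to increase density is a theme
of the work of Norin, Postle and Song~\cite{nps}. The choice of groups in
Claim~\ref{clm:group} follows proofs of the Kostochka--Thomason theorem,
especially that of Alon, Krivelevich and Sudakov~\cite{aks}. The summable
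loss function in Section~\ref{sec:main} is modeled on the sublinear
expanders of Koml\'os and Szemer\'edi~\cite{komlos-szemeredi}.

\end{document}
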